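\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Q{\mathcal{Q}}
\def\LL{\mathcal{L}}
\def\RR{\mathbb{R}}
\def\dist{\mathit{Dist}}
\def\supp{\mathit{supp}}
\def\one{\mathbf{1}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\dirac}[1]{\delta_{#1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\weak}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\reply}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\may}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}{\noindent{\sc Proof. }}{\qed\par\medskip}

\begin{document}
\begin{frontmatter}

\title{Deciding Distribution-based Weak and Branching Bisimilarity\\
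of Probabilistic Automata in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak bisimilarity on distributions was introduced by Eisentraut, Hermanns and
Zhang in 2010 as the behavioural equivalence of Markov automata. A branching
variant was proposed by van Glabbeek, Groote and de Vink in 2019. Unlike their
state-based counterparts, both relations abstract from internal probabilistic
choices. The known decision procedures for the first take exponential time, and
we know of none for the second. In this paper, we show that both are decidable
in polynomial time for all finite probabilistic automata, and that both are
P-complete. We characterize each relation by a real-valued modal logic whose
formulae are linear functions of the distribution, and compute a basis of these
functions in fewer than $2n$ rounds of linear programming, where $n$ is the
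number of states. As consequences, weak bisimilarity of Markov automata is
decidable in polynomial time, and a bisimilar probabilistic automaton with the
least number of states can be computed in polynomial time.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In 1995, Segala and Lynch~\cite{Segala,SegalaLynch} extended weak bisimulation
to \emph{probabilistic automata}, in which nondeterministic and probabilistic
choices coexist. Their relation compares states, and lets a transition be
answered by a transition with the same label surrounded by internal steps.
Cattani and Segala~\cite{CattaniSegala} decided it in exponential time in 2002.
Ten years later, Hermanns and Turrini~\cite{HermannsTurrini} gave a
polynomial-time algorithm.

A relation on states cannot hide an internal coin toss. If a state does nothing
but choose at random between two different behaviours, then it is equivalent to
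neither of them, although no observer can tell it from their mixture.
Eisentraut, Hermanns and Zhang~\cite{EHZ} therefore defined weak bisimilarity
on \emph{distributions} when they introduced Markov automata. Deng and
Hennessy~\cite{DengHennessy} justified this choice by a characterization as a
reduction barbed congruence. The relation is also used in the semantics of
generalized stochastic Petri nets~\cite{GSPN}, where it accounts for the
elimination of vanishing markings. Later, van Glabbeek, Groote and de
Vink~\cite{GGV19,GGV23} defined a distribution-based version of branching
bisimilarity~\cite{GW}.

The algorithms have not kept up with the state-based case. Two decision
procedures for distribution-based weak bisimilarity are known, one by
Eisentraut, Hermanns, Kr\"amer, Turrini and Zhang~\cite{EHKTZ} and one by
Schuster and Siegle~\cite{SchusterSiegle}. Both take exponential time, and to
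our knowledge it has remained open whether polynomial time suffices. For the
branching relation we know of no published decision procedure. The difficulty
is a circularity. Partition refinement applies once the states that are
equivalent to proper mixtures have been eliminated, but recognizing those
states is itself an instance of the problem.

The main contribution of this paper is a polynomial-time algorithm for both
relations. It applies to all finite probabilistic automata with rational
probabilities, including those with cycles of internal transitions. For $n$
states and $m$ transitions it solves $O(n^2m)$ linear programs of polynomial
size. It returns a stochastic matrix $P$ such that two distributions $\mu$ and
$\nu$ are bisimilar exactly when $\mu P=\nu P$.

We start from the approach that Feng, Song and Zhang~\cite{FSZ} took to
\emph{strong} bisimulation. They treat an automaton as a transition system on
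distributions, show that their bisimilarity is linear and continuous, and
capture it by real-valued formulae evaluated on distributions. They have no
internal steps, and they deliberately give up the requirement that related
distributions can be split into related parts. The relations studied here have
both features. We show that these relations, too, are captured by real-valued
formulae, and that the formulae can be taken to be \emph{linear} in the
distribution. Internal steps give rise to an optimal stopping operator, and the
splitting requirement allows a statewise maximum underneath that operator.

This removes the circularity. A formula takes the same value on bisimilar
distributions, whichever states turn out to be mixtures. Moreover, a state at
which a formula is maximal can only be a mixture of states at which it is
maximal. Our algorithm therefore keeps only the states with extreme values when
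it splits a class, and tries to describe every other state by its probabilities
of reaching the classes. Each failure yields a formula that either increases
the number of classes or shows that some internal transitions change the
behaviour. Only sets of states and transitions pass from one round to the next,
so the numbers involved stay small.

The characterization has further consequences. It gives a polynomial-time
construction of a bisimilar automaton with the least number of states. It also
extends the cancellation law of~\cite{GGV23} from recursion-free processes to
all finite automata.

\emph{Organization of the paper.} Section~\ref{sec:rel} reviews earlier work,
and Section~\ref{sec:pre} fixes notation. Automata and the two bisimilarities
are defined in Section~\ref{sec:pa}. Section~\ref{sec:logic} introduces the
logics and proves them sound, and Section~\ref{sec:frames} proves the
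characterization. Other formulations of the relations are treated in
Section~\ref{sec:comparison}. Section~\ref{sec:complexity} contains the
algorithmic results, and Section~\ref{sec:conclusion} closes with open
questions.

\section{Related Works}\label{sec:rel}

Linear algebra has long been used to compare distributions. Tzeng~\cite{Tzeng}
decided the equivalence of Rabin's automata by computing a basis of a vector
space, and Doyen, Henzinger and Raskin~\cite{DHR} recast this equivalence as a
bisimulation on distributions. Extensions to nondeterministic automata were
given in~\cite{FSZ} and by Hermanns, Kr\v{c}\'al and
K\v{r}et\'insk\'y~\cite{HKK}. The latter represent bisimilarity as the kernel
of a matrix, which they compute in exponential time. All these relations are
strong and have no splitting requirement. We take the matrix representation
from this line of work. From~\cite{FSZ} we also take the real-valued modality
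and the device of sending disabled actions to a dead state. Real-valued logics
for state-based bisimilarity were studied by Mio~\cite{Mio}.

The closest results are those of~\cite{EHKTZ,SchusterSiegle}. Both reduce
distribution-based weak bisimilarity to a relation on the states that cannot be
eliminated, and both use an exponential search to carry out the elimination.
Minimal quotients were studied on this basis in~\cite{Quotients}. For the
branching relation on recursion-free processes, it was shown in~\cite{GGV23}
that every distribution can move internally to an equivalent stable one. Thus
the idea of a normal form over indecomposable behaviours is not ours. What is
new is a way to find it without search.

We also use several established tools. The description of weak transitions by
flows underlies the algorithm of~\cite{HermannsTurrini}. Deng, van Glabbeek,
Hennessy and Morgan~\cite{DGHM} analysed sets of weak successors through
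optimal payoffs and separating hyperplanes. The description of an optimal
stopping value as a least superharmonic majorant is classical~\cite{Dynkin}. We
prove the finite versions that we need.

\section{Preliminaries}\label{sec:pre}

\paragraph{Distributions}
Let $S$ be a finite set. We regard the set $\dist(S)$ of probability
distributions on $S$ as a subset of $\RR^S$. We write $\supp(\mu)$ for the
support of $\mu$ and $\dirac{s}$ for the Dirac distribution at $s$. For
$\mu,f\in\RR^S$, put $\mu(f)=\sum_s\mu(s)f(s)$. The indicator vector of
$K\subseteq S$ is $\one_K$, and $\one=\one_S$. Vectors are ordered
coordinatewise, and $f\vee g$ is the coordinatewise maximum. Convex
combinations are finite, and terms of weight zero are always omitted. A
relation $R$ on distributions is \emph{linear} if $\mu_i\,R\,\nu_i$ for all $i$
implies $(\sum_iq_i\mu_i)\,R\,(\sum_iq_i\nu_i)$ for all convex weights $q_i$.
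We write $[r]=\{1,\ldots,r\}$.

\paragraph{Linear programming}
Farkas' lemma states that, for a real matrix $B$ and a real vector $b$, exactly
one of the two systems
\[
Bx=b,\ \ x\geq0\qquad\mbox{and}\qquad B^{\top}w\geq0,\ \ b^{\top}w<0
\]
has a solution. For rational data written in binary, one can find out which,
and compute a solution, in polynomial time. An optimal solution of a rational
linear program can also be computed in polynomial time when one exists.
See~\cite{Schrijver} for these facts.

\section{Probabilistic Automata and Bisimulations}\label{sec:pa}

\subsection{Probabilistic Automata}

\begin{definition}[Probabilistic automata]
A \emph{probabilistic automaton} $\A=(S,Act,T,\alpha)$ consists of a finite set
$S$ of states, a finite set $Act$ of actions containing the internal action
$\tau$, a finite set $T\subseteq S\times Act\times\dist(S)$ of transitions, and
an initial distribution $\alpha$.
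\end{definition}

Let $n=|S|$ and $m=|T|$, and assume $m\geq1$. We write a transition as
$e=(s_e,a_e,\mu_e)$ and put
\[
d_e=\mu_e-\dirac{s_e}.
\]
Let $T_a$ be the set of transitions labelled $a$. For $a\neq\tau$ let
$\hat T_a=T_a$, and let $\hat T_\tau$ consist of $T_\tau$ and the \emph{idle}
transitions $(s,\tau,\dirac{s})$, $s\in S$.

\begin{definition}[Transitions of distributions]
\begin{enumerate}
\item We write $\mu\step{a}\mu'$ if $\mu=\sum_ey_e\dirac{s_e}$ and
$\mu'=\sum_ey_e\mu_e$ for some convex weights $y_e$, $e\in T_a$. The relation
$\step{(a)}$ is defined in the same way from $\hat T_a$.
\item Let $I\subseteq T_\tau$. An \emph{$I$-scheduler} chooses, at random and
depending on the history, either to stop or to take a transition in $I$ from
the current state. We write $\mu\Rightarrow_I\nu$ if, under some $I$-scheduler,
the run started in $\mu$ stops almost surely and its last state has
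distribution $\nu$. The subscript is omitted when $I=T_\tau$.
\item We write $\weak{a}$ for the composition
${\Rightarrow}\,{\step{(a)}}\,{\Rightarrow}$.
\end{enumerate}
\end{definition}

The next lemma replaces schedulers by flows, as in~\cite{HermannsTurrini}.

\begin{lemma}\label{lem:flow}
For distributions $\mu$ and $\nu$, we have $\mu\Rightarrow_I\nu$ if and only if
$\nu=\mu+\sum_{e\in I}x_ed_e$ for some numbers $x_e\geq0$.
\end{lemma}
\begin{proof}
Suppose $\mu\Rightarrow_I\nu$. Let $\nu_k$ be the distribution of the state
after $k$ steps, where a stopped run stays in its last state. Then
$\nu_{k+1}-\nu_k$ lies in the cone generated by the $d_e$, $e\in I$, and
$\nu_k$ converges to $\nu$. A finitely generated cone is closed, so it contains
$\nu-\mu$.

Conversely, given the $x_e$, put
\[
z(s)=\nu(s)+\sum_{e:\,s_e=s}x_e=\mu(s)+\sum_ex_e\mu_e(s).
\]
In a state $s$ with $z(s)>0$, let the scheduler stop with probability
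$\nu(s)/z(s)$ and take each $e\in I$ leaving $s$ with probability $x_e/z(s)$.
In the other states let it stop. Let $Q$ be the resulting substochastic matrix
of moves. Then $z=\mu+zQ$, and iterating gives
$z':=\sum_{k\geq0}\mu Q^k\leq z$. Hence the run stops almost surely and never
visits a state with $z(s)=0$. It stops in any other state $s$ with probability
$z'(s)\nu(s)/z(s)\leq\nu(s)$. The stopping probabilities sum to one, so they
are equal to $\nu$.
\end{proof}

It follows that $\Rightarrow_I$ is reflexive, transitive and linear, and that
$\{\nu\mid\mu\Rightarrow_I\nu\}$ is compact. The relation $\step{(a)}$ is
linear as well, and $\weak{\tau}$ coincides with $\Rightarrow$.

\subsection{Weak and Branching Bisimulation}

We use the following form of the two definitions.
Section~\ref{sec:comparison} relates it to the other forms in the literature.

\begin{definition}[Bisimulations~\cite{EHZ,EHKTZ,GGV19}]\label{def:bis}
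A symmetric relation $R$ on $\dist(S)$ is a \emph{weak bisimulation} if the
following hold whenever $\mu\,R\,\nu$.
\begin{enumerate}
\item If $\mu\step{a}\mu'$, then $\nu\weak{a}\nu'$ for some $\nu'$ with
$\mu'\,R\,\nu'$.
\item If $\mu=\sum_iq_i\mu_i$ is a convex combination, then
$\nu\Rightarrow\sum_iq_i\nu_i$ for some $\nu_i$ with $\mu_i\,R\,\nu_i$.
\end{enumerate}
It is a \emph{branching bisimulation} if, in addition, the answer in clause~1
can be chosen of the form $\nu\Rightarrow\bar\nu\step{(a)}\nu'$ with
$\mu\,R\,\bar\nu$, and the answer in clause~2 can be chosen with
$\mu\,R\,\sum_iq_i\nu_i$.

The unions of all weak and of all branching bisimulations are denoted by
$\approx_w$ and $\approx_b$, respectively.
\end{definition}

Each union is a bisimulation of its kind and contains the identity. In
particular, both are reflexive weak bisimulations. We shall not assume that
they are transitive or linear, as this will follow from the characterization.

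\begin{example}\label{ex:main}
Let $0\leq\epsilon<\frac12$. Consider the states $s,t_1,t_2,z$ and the
transitions
\[
s\step{\tau}\tfrac12\dirac{t_1}+\tfrac12\dirac{t_2},\qquad
s\step{a}(\tfrac12+\epsilon)\dirac{t_1}+(\tfrac12-\epsilon)\dirac{z},\qquad
t_1\step{a}\dirac{t_1},\qquad t_2\step{a}\dirac{z}.
\]
No two of the states are bisimilar. Nevertheless, if $\epsilon=0$, then
$\dirac{s}$ is bisimilar to $\frac12\dirac{t_1}+\frac12\dirac{t_2}$ in both
senses, since $t_1$ and $t_2$ can jointly answer the $a$-transition of $s$.
This fails for every $\epsilon>0$. Thus the graph of an automaton does not
determine which states can be eliminated. Both claims are verified in
Example~\ref{ex:run}.
\end{example}

\section{Linear Invariants of Bisimilarity}\label{sec:logic}

From now on, $\approx$ denotes either $\approx_w$ or $\approx_b$, and we speak
of the weak and the branching case. A vector $f\in\RR^S$ is an \emph{invariant}
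if $\mu\approx\nu$ implies $\mu(f)=\nu(f)$. In this section we construct
invariants without knowing the relation $\approx$.

\subsection{Optimal Stopping}

Let $I\subseteq T_\tau$. A vector $h$ is \emph{$I$-superharmonic} if
$d_e(h)\leq0$ for all $e\in I$, and \emph{$I$-harmonic} if $d_e(h)=0$ for all
$e\in I$. For $g\in\RR^S$ and $a\in Act$, define
\begin{align*}
(\Diamond_Ig)(s)&=\max\{\nu(g)\mid\dirac{s}\Rightarrow_I\nu\},\\
(\may{a}g)(s)&=\max\bigl(\{0\}\cup\{\mu_e(g)\mid e\in\hat T_a,\ s_e=s\}\bigr).
\end{align*}
Again $I$ is omitted when $I=T_\tau$. The option $0$ corresponds to moving to a
dead state. Both operators are monotone, $\Diamond_\emptyset g=g$, and
\begin{equation}\label{eq:step}
\mu\step{(a)}\mu'\quad\mbox{implies}\quad\mu'(g)\leq\mu(\may{a}g).
\end{equation}

\begin{lemma}\label{lem:stop}
\begin{enumerate}
\item If $h$ is $I$-superharmonic and $\mu\Rightarrow_I\nu$, then
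$\nu(h)\leq\mu(h)$. Equality holds if $h$ is $I$-harmonic.
\item For every $\mu$ there is a $\nu$ with $\mu\Rightarrow_I\nu$ and
$\nu(g)=\mu(\Diamond_Ig)$.
\item $\Diamond_Ig$ is the least $I$-superharmonic vector $h$ with $h\geq g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 follows from Lemma~\ref{lem:flow}, and item~2 from the linearity of
$\Rightarrow_I$. For item~3, reflexivity gives $\Diamond_Ig\geq g$. If
$e\in I$, then $\dirac{s_e}\Rightarrow_I\mu_e\Rightarrow_I\nu$ for some $\nu$
with $\nu(g)=\mu_e(\Diamond_Ig)$, so $\Diamond_Ig$ is $I$-superharmonic.
Finally, if $h\geq g$ is $I$-superharmonic and $\dirac{s}\Rightarrow_I\nu$,
then $\nu(g)\leq\nu(h)\leq h(s)$.
\end{proof}

Items~1 and~3 together show that
\begin{equation}\label{eq:stop}
\mu\Rightarrow_I\nu\quad\mbox{implies}\quad\nu(g)\leq\mu(\Diamond_Ig).
\end{equation}
The next lemma turns an inequality for single states into an equality for all
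bisimilar distributions. This is where the splitting clause is used.

\begin{lemma}\label{lem:key}
Suppose that $g(s)\leq\nu(\Diamond g)$ whenever $\dirac{s}\approx\nu$. Then
$\Diamond g$ is an invariant.
\end{lemma}
\begin{proof}
Put $u=\Diamond g$ and $v(s)=\inf\{\nu(u)\mid\dirac{s}\approx\nu\}$. The
infimum is over a nonempty set, and $v\geq g$ by assumption. We first show that
\begin{equation}\label{eq:uv}
\mu\approx\nu\quad\mbox{implies}\quad\mu(v)\leq\nu(u).
\end{equation}
Clause~2, applied to $\mu=\sum_t\mu(t)\dirac{t}$, gives
$\nu\Rightarrow\sum_t\mu(t)\nu_t$ with $\dirac{t}\approx\nu_t$. Since $u$ is
superharmonic, $\nu(u)\geq\sum_t\mu(t)\nu_t(u)\geq\mu(v)$.

Now let $e\in T_\tau$ and $\dirac{s_e}\approx\nu$. Clause~1 gives
$\nu\Rightarrow\nu'$ with $\mu_e\approx\nu'$, and so
$\nu(u)\geq\nu'(u)\geq\mu_e(v)$ by~\eqref{eq:uv}. Taking the infimum over $\nu$
yields $v(s_e)\geq\mu_e(v)$. Hence $v$ is superharmonic, and $v\geq u$ by
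Lemma~\ref{lem:stop}(3). By~\eqref{eq:uv}, $\mu\approx\nu$ implies
$\mu(u)\leq\nu(u)$. Equality follows by symmetry.
\end{proof}

\subsection{Two Real-Valued Modal Logics}

\begin{definition}
The logics $\LL_w$ and $\LL_b$ are given by
\begin{align*}
\LL_w:\qquad\phi&::=\one\ \mid\ c\,\phi\ \mid\ \phi+\phi\ \mid\
\Diamond(\phi\vee\phi)\ \mid\ \Diamond\may{a}\Diamond\phi,\\
\LL_b:\qquad\phi&::=\one\ \mid\ c\,\phi\ \mid\ \phi+\phi\ \mid\
\Diamond(\phi\vee\phi)\ \mid\ \Diamond(\phi+\may{a}\phi),
\end{align*}
where $c\in\RR$ and $a\in Act$.
\end{definition}

We identify a formula with the vector it denotes, so that each logic is a
linear subspace of $\RR^S$. We write $\LL$ for the logic of the case under
consideration. The last operator of $\LL_b$ is a quantitative analogue of the
until operator of De Nicola and Vaandrager~\cite{DV}.

\begin{theorem}\label{thm:sound}
Every $f\in\LL$ is an invariant.
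\end{theorem}
\begin{proof}
The invariants form a linear space that contains $\one$. Let $f$ and $f'$ be
invariants, and let $\dirac{s}\approx\nu$. We check the hypothesis of
Lemma~\ref{lem:key} for the three remaining operators. Note that $\nu$ can
answer an idle transition of $s$ by idling.
\begin{itemize}
\item $g=f\vee f'$. Then
$g(s)=\max\{\nu(f),\nu(f')\}\leq\nu(g)\leq\nu(\Diamond g)$. Taking $f'=f$, we
see in particular that $\Diamond f$ is an invariant.

\item $g=\may{a}\Diamond f$, in the weak case. If $g(s)=0$, the hypothesis
holds because $g\geq0$. Otherwise $g(s)=\mu_e(\Diamond f)$ for some
$e\in\hat T_a$ leaving $s$. Choose
$\nu\Rightarrow\bar\nu\step{(a)}\nu''\Rightarrow\nu'$ with $\mu_e\approx\nu'$.
Since $\Diamond f$ is a superharmonic invariant, \eqref{eq:step}
and~\eqref{eq:stop} give
\[
g(s)=\nu'(\Diamond f)\leq\nu''(\Diamond f)\leq\bar\nu(g)\leq\nu(\Diamond g).
\]

\item $g=f+\may{a}f'$, in the branching case. If $(\may{a}f')(s)=0$, then
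$g(s)=\nu(f)\leq\nu(g)\leq\nu(\Diamond g)$. Otherwise
$(\may{a}f')(s)=\mu_e(f')$ for some $e\in\hat T_a$ leaving $s$. Choose
$\nu\Rightarrow\bar\nu\step{(a)}\nu'$ with $\dirac{s}\approx\bar\nu$ and
$\mu_e\approx\nu'$. Then
\[
g(s)=\bar\nu(f)+\nu'(f')\leq\bar\nu(g)\leq\nu(\Diamond g).
\]
\end{itemize}
The theorem follows by induction on formulae.
\end{proof}

\subsection{Definable Sets}

The algorithm will not store formulae. It will store sets of transitions and of
states that are known to be described by some formula.

\begin{definition}
A set $I\subseteq T_\tau$ is \emph{definable} if
$I=\{e\in T_\tau\mid d_e(h)=0\}$ for some superharmonic $h\in\LL$. A set
$K\subseteq S$ is \emph{definable} if it is the set of all states at which some
$f\in\LL$ attains its maximum.
\end{definition}

The formula $\one$ shows that $T_\tau$ and $S$ are definable.

\begin{lemma}\label{lem:def}
Let $I\subseteq T_\tau$ and $K\subseteq S$ be definable, and let $u\in\LL$.
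\begin{enumerate}
\item If $u$ is $I$-superharmonic, then $\{e\in I\mid d_e(u)=0\}$ is definable.
\item The set of states of $K$ at which the restriction of $u$ to $K$ is
maximal is definable.
\item $\Diamond_I\one_K\in\LL$.
\item In the branching case, $\Diamond_I\may{a}u\in\LL$ for every $a\in Act$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ define $I$ and let $f$ define $K$. For any vector $v$ and all
sufficiently large $M$,
\begin{equation}\label{eq:large}
d_e(Mh+v)=d_e(v)\ \mbox{ for }e\in I,\qquad
d_e(Mh+v)<0\ \mbox{ for }e\in T_\tau\setminus I.
\end{equation}
Thus $Mh+u$ defines the set in item~1. The set in item~2 is defined by $Mf+u$
for large $M$.

We claim that, for any vector $g$ and all sufficiently large $M$,
\begin{equation}\label{eq:penalty}
\Diamond_Ig=\Diamond(Mh+g)-Mh.
\end{equation}
The right-hand side is $I$-superharmonic and at least $g$, so it is at least
$\Diamond_Ig$. Conversely, $Mh+\Diamond_Ig$ is superharmonic
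by~\eqref{eq:large} and at least $Mh+g$, so it is at least $\Diamond(Mh+g)$.
This proves the claim.

Item~4 is~\eqref{eq:penalty} with $g=\may{a}u$. For item~3, choose $N$ so large
that the formula $f'=\one+N(f-(\max f)\one)$ is negative outside $K$. Then
$\one_K=f'\vee0$, and~\eqref{eq:penalty} gives
$\Diamond_I\one_K=\Diamond((Mh+f')\vee Mh)-Mh$.
\end{proof}

\section{A Characterization of the Bisimilarities}\label{sec:frames}

In this section we show that the invariants in $\LL$ determine $\approx$. The
proof is a refinement process, whose cost is analysed in
Section~\ref{sec:complexity}.

\subsection{Frames}

A set $K\subseteq S$ is \emph{$I$-closed} if $e\in I$ and $s_e\in K$ imply
$\supp(\mu_e)\subseteq K$.

\begin{definition}
A \emph{frame} $(I;K_1,\ldots,K_r)$ consists of a set $I\subseteq T_\tau$ and
$r\geq1$ nonempty, pairwise disjoint, $I$-closed sets of states, called its
\emph{classes}. Its \emph{coordinates} are the vectors
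$p_j=\Diamond_I\one_{K_j}$, and we put
\[
\pi(\mu)=(\mu(p_1),\ldots,\mu(p_r)).
\]
The frame is \emph{definable} if $I$ and all its classes are definable. It is
\emph{balanced} if every $p_j$ is $I$-harmonic and $\sum_jp_j=\one$.
\end{definition}

The classes need not cover $S$. Intuitively, $I$ contains the internal
transitions not yet known to change the behaviour, and the states outside the
classes are provisionally treated as mixtures. In a balanced frame, $\pi$ maps
$\dist(S)$ to $\dist([r])$, and $\mu\Rightarrow_I\nu$ implies
$\pi(\mu)=\pi(\nu)$.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item In any frame, $p_j$ is $1$ on $K_j$, and $0$ on every $I$-closed set
disjoint from $K_j$. In particular, it is $0$ on the other classes.
\item In a balanced frame, for every $\nu$ there are distributions $\kappa_j$
on $K_j$ such that $\nu\Rightarrow_I\sum_j\nu(p_j)\kappa_j$.
\end{enumerate}
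\end{lemma}
\begin{proof}
Clearly $\one_{K_j}\leq p_j\leq\one$. If $Z$ is $I$-closed and disjoint from
$K_j$, then $\one-\one_Z$ is $I$-superharmonic and at least $\one_{K_j}$. It is
therefore at least $p_j$, which proves item~1.

For item~2, let $K=\bigcup_jK_j$ and $q=\Diamond_I\one_K$. Let $Z$ be the set
of states at which $q$ is minimal. It is $I$-closed because $q$ is
$I$-superharmonic. If the minimum were less than $1$, then $Z$ would be
disjoint from $K$, and all $p_j$ would vanish on $Z$. This contradicts
$\sum_jp_j=\one$, so $q=\one$. By Lemma~\ref{lem:stop}(2),
$\nu\Rightarrow_I\nu^\circ$ for some $\nu^\circ$ supported on $K$. Its mass on
$K_j$ is $\nu^\circ(p_j)=\nu(p_j)$. Let $\kappa_j$ be $\nu^\circ$ conditioned
on $K_j$, or any distribution on $K_j$ if this mass is zero.
\end{proof}

\subsection{Stable Frames}

To treat the two cases together, we associate with a frame the sets
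\[
(J,J')=(T_\tau,T_\tau)\ \mbox{ in the weak case},\qquad
(J,J')=(I,\emptyset)\ \mbox{ in the branching case}.
\]
In both cases $I\subseteq J$. Let $\reply{a}$ be the linear relation
${\Rightarrow_J}\,{\step{(a)}}\,{\Rightarrow_{J'}}$, and put
$U_af=\Diamond_J\may{a}\Diamond_{J'}f$. By~\eqref{eq:step}
and~\eqref{eq:stop},
\begin{equation}\label{eq:reply}
\mu\reply{a}\mu'\quad\mbox{implies}\quad\mu'(f)\leq\mu(U_af).
\end{equation}

\begin{definition}\label{def:stable}
A balanced frame is \emph{stable} if for every $e\in T$ there are distributions
$\xi_e^j\in\dist([r])$, one for each $j$ with $p_j(s_e)>0$, such that
\begin{enumerate}
\item $\sum_jp_j(s_e)\,\xi_e^j=\pi(\mu_e)$, and
\item for each such $j$ and every $t\in K_j$, there is a $\nu$ with
$\dirac{t}\reply{a_e}\nu$ and $\pi(\nu)=\xi_e^j$.
\end{enumerate}
\end{definition}

Thus the task of answering $e$ is divided among the classes, and every state of
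a class can carry out the share of that class.

\begin{lemma}\label{lem:stable}
In a stable frame, $\pi(\mu)=\pi(\nu)$ implies $\mu\approx\nu$.
\end{lemma}
\begin{proof}
We show that $R=\{(\mu,\nu)\mid\pi(\mu)=\pi(\nu)\}$ is a bisimulation of the
required kind. Let $\mu\,R\,\nu$, and take the $\kappa_j$ of
Lemma~\ref{lem:coord}(2) for $\nu$. For $\omega\in\dist(S)$, put
$\Lambda(\omega)=\sum_j\omega(p_j)\kappa_j$. Then $\Lambda$ preserves convex
combinations, $\pi(\Lambda(\omega))=\pi(\omega)$ by Lemma~\ref{lem:coord}(1),
and $\nu\Rightarrow_I\Lambda(\nu)=\Lambda(\mu)$.

If $\mu=\sum_iq_i\mu_i$, then $\nu\Rightarrow\sum_iq_i\Lambda(\mu_i)$. We have
$\mu_i\,R\,\Lambda(\mu_i)$ and $\mu\,R\,\Lambda(\mu)$. This proves clause~2 in
both cases.

Now let $\mu\step{a}\mu'$, with $\mu=\sum_ey_e\dirac{s_e}$ and
$\mu'=\sum_ey_e\mu_e$. By stability and the linearity of $\reply{a}$, for each
of these transitions $e$ there is a $\nu_e$ with
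\[
\Lambda(\dirac{s_e})=\sum_jp_j(s_e)\kappa_j\ \reply{a}\ \nu_e
\qquad\mbox{and}\qquad
\pi(\nu_e)=\sum_jp_j(s_e)\,\xi_e^j=\pi(\mu_e).
\]
Put $\nu'=\sum_ey_e\nu_e$. Then $\nu\Rightarrow_I\Lambda(\mu)\reply{a}\nu'$ and
$\mu'\,R\,\nu'$. In the weak case this gives $\nu\weak{a}\nu'$. In the
branching case it gives $\nu\Rightarrow_I\bar\nu\step{(a)}\nu'$ for some
$\bar\nu$, and $\mu\,R\,\bar\nu$ because $\Rightarrow_I$ preserves $\pi$.
\end{proof}

When a move cannot be answered, linear programming duality supplies a vector
that shows it.

\begin{lemma}\label{lem:farkas}
Consider a balanced frame. Let $\mu\reply{a}\mu'$ and $\nu\in\dist(S)$. At
least one of the following holds.
\begin{enumerate}
\item There are moves $\dirac{t}\reply{a}\nu_t$, $t\in\supp(\nu)$, with
$\sum_t\nu(t)\,\pi(\nu_t)=\pi(\mu')$.
\item There is a linear combination $f$ of the coordinates with
$\nu(U_af)<\mu(U_af)$.
\end{enumerate}
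\end{lemma}
\begin{proof}
For each $t\in\supp(\nu)$, take nonnegative unknowns $x^t_e$ ($e\in J$),
$y^t_e$ ($e\in\hat T_a$), $z^t_e$ ($e\in J'$) and $\nu_t(s)$ ($s\in S$).
Consider the system
\begin{align}
\sum_{e\in\hat T_a}y^t_e\dirac{s_e}-\sum_{e\in J}x^t_ed_e&=\dirac{t}
 &&(t\in\supp(\nu)),\label{eq:lp1}\\
\nu_t-\sum_{e\in\hat T_a}y^t_e\mu_e-\sum_{e\in J'}z^t_ed_e&=0
 &&(t\in\supp(\nu)),\label{eq:lp2}\\
\sum_t\nu(t)\,\nu_t(p_j)&=\mu'(p_j)&&(j\in[r]).\label{eq:lp3}
\end{align}
The entries of each $d_e$ sum to zero. In a solution, therefore, $y^t$ is a
family of convex weights and $\nu_t$ is a distribution. By
Lemma~\ref{lem:flow}, a solution gives alternative~1.

Suppose there is no solution, and apply Farkas' lemma. Write the multipliers
of~\eqref{eq:lp1}, \eqref{eq:lp2} and~\eqref{eq:lp3} as $\nu(t)u_t$,
$\nu(t)v_t$ and $-c_j$, where $u_t,v_t\in\RR^S$. Put $f=\sum_jc_jp_j$. The four
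kinds of unknowns give, for every $t$,
\[
u_t\mbox{ is $J$-superharmonic},\qquad
u_t(s_e)\geq\mu_e(v_t)\ \ (e\in\hat T_a),\qquad
v_t\mbox{ is $J'$-superharmonic},\qquad v_t\geq f.
\]
The right-hand sides give $\sum_t\nu(t)u_t(t)<\mu'(f)$.

Since $\sum_jp_j=\one$, all these conditions are preserved when one constant is
added to all $c_j$ and to all entries of all $u_t$ and $v_t$. We may thus
assume $u_t\geq0$. Lemma~\ref{lem:stop}(3) gives $v_t\geq\Diamond_{J'}f$. Hence
$u_t\geq\may{a}v_t\geq\may{a}\Diamond_{J'}f$, and the same lemma gives
$u_t\geq U_af$. With~\eqref{eq:reply} we obtain
\[
\nu(U_af)\leq\sum_t\nu(t)u_t(t)<\mu'(f)\leq\mu(U_af),
\]
which is alternative~2.
\end{proof}

\subsection{Refinement}

The \emph{rank} of a frame $(I;K_1,\ldots,K_r)$ is
\[
(n-r)+\dim\,\mathrm{span}\{d_e\mid e\in I\}.
\]
It lies between $0$ and $2n-2$, since the $d_e$ lie in a hyperplane of $\RR^S$.

\begin{definition}
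A \emph{splitter} for a frame is an $I$-superharmonic vector $u\in\LL$ such
that either $u$ is not $I$-harmonic, or all coordinates are $I$-harmonic and
$u$ is not a linear combination of them.
\end{definition}

\begin{lemma}\label{lem:refine}
If a definable frame has a splitter, then there is a definable frame of smaller
rank.
\end{lemma}
\begin{proof}
Let $u$ be a splitter. We use the following observation: if $K$ is $I$-closed
and $v$ is $I$-harmonic, then the states of $K$ at which the restriction of $v$
to $K$ is maximal form an $I$-closed set. There are three cases.
\begin{itemize}
\item[(a)] $u$ is not $I$-harmonic. Replace $I$ by
$I'=\{e\in I\mid d_e(u)=0\}$, which is definable by Lemma~\ref{lem:def}(1). The
classes are $I'$-closed. The vector $u$ is orthogonal to all $d_e$ with
$e\in I'$ but not to all $d_e$ with $e\in I$, so the dimension of the span
drops.

\item[(b)] $u$ is $I$-harmonic and is not constant on some class $K_j$. Replace
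$K_j$ by two classes, consisting of the states of $K_j$ at which $u$ is largest
and those at which it is smallest. They are nonempty and disjoint. They are
$I$-closed by the observation and definable by Lemma~\ref{lem:def}(2), both
applied to $u$ and $-u$. The other states of $K_j$ are left outside the
classes.

\item[(c)] $u$ is $I$-harmonic and has a constant value $c_j$ on each $K_j$.
Put $u'=u-\sum_jc_jp_j$. Since $u$ is a splitter, $u'$ is nonzero and
$I$-harmonic. It belongs to $\LL$ by Lemma~\ref{lem:def}(3), and vanishes on
all classes by Lemma~\ref{lem:coord}(1). After a change of sign we may assume
that its maximum is positive. The states at which $u'$ is maximal then form a
definable $I$-closed set disjoint from all classes. Add it as a new class.
\end{itemize}
In cases (b) and (c), the set $I$ is unchanged and $r$ increases by one.
\end{proof}

\begin{lemma}\label{lem:test}
A definable frame is stable or has a splitter.
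\end{lemma}
\begin{proof}
We perform four tests. Each either succeeds or produces a splitter.

\emph{Test 1.} Check that every $p_j$ is $I$-harmonic. A coordinate that is not
is a splitter, since it is $I$-superharmonic and lies in $\LL$ by
Lemma~\ref{lem:def}(3).

\emph{Test 2.} Check that $\sum_jp_j=\one$. If not, then $\one$ is a splitter.
Indeed, $\one=\sum_jc_jp_j$ would force $c_j=1$ for all $j$, by evaluation on
$K_j$.

Suppose both tests succeed, so that the frame is balanced. If $f$ is a linear
combination of the coordinates, then $U_af\in\LL$. This holds by definition in
the weak case, and by Lemma~\ref{lem:def}(4) in the branching case. Moreover,
$U_af$ is $I$-superharmonic because $I\subseteq J$. Now suppose that
Lemma~\ref{lem:farkas} is applied with $\pi(\mu)=\pi(\nu)$ and yields
alternative~2. Then $U_af$ separates $\mu$ from $\nu$ while no coordinate does,
so it is a splitter. In the last two tests, success means that the lemma yields
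alternative~1. Fix a state $t_j\in K_j$ for every $j$.

\emph{Test 3.} For each $e\in T$, apply Lemma~\ref{lem:farkas} to the move
$\dirac{s_e}\reply{a_e}\mu_e$ and to $\nu=\sum_jp_j(s_e)\dirac{t_j}$. Here
$\pi(\nu)=\pi(\dirac{s_e})$. On success we obtain moves
$\dirac{t_j}\reply{a_e}\nu_e^j$ for all $j$ with $p_j(s_e)>0$. The
distributions $\xi_e^j=\pi(\nu_e^j)$ satisfy condition~1 of
Definition~\ref{def:stable}.

\emph{Test 4.} For each of these moves $\dirac{t_j}\reply{a_e}\nu_e^j$ and each
$t\in K_j$, apply Lemma~\ref{lem:farkas} with $\nu=\dirac{t}$. Here
$\pi(\dirac{t})=\pi(\dirac{t_j})$. On success we obtain condition~2 of
Definition~\ref{def:stable}.

If all tests succeed, the frame is stable.
\end{proof}

\subsection{Modal Characterization}

We can now combine the two directions.

\begin{theorem}\label{thm:char}
Every probabilistic automaton has a definable stable frame. For any such frame
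and all $\mu,\nu\in\dist(S)$, the following are equivalent:
\begin{enumerate}
\item $\mu\approx\nu$,
\item $\mu(f)=\nu(f)$ for all $f\in\LL$,
\item $\pi(\mu)=\pi(\nu)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The frame $(T_\tau;S)$ is definable. A definable frame of least rank is stable
by Lemmas~\ref{lem:refine} and~\ref{lem:test}. Statement~1 implies~2 by
Theorem~\ref{thm:sound}. Statement~2 implies~3 by Lemma~\ref{lem:def}(3).
Statement~3 implies~1 by Lemma~\ref{lem:stable}.
\end{proof}

Since $\pi$ is the restriction of a linear map, we obtain the following at
once.

\begin{corollary}\label{cor:cancel}
The relation $\approx$ is a linear equivalence, and is closed under limits. It
satisfies the cancellation law: if $0<q\leq1$, $\omega\approx\omega'$ and
$q\mu+(1-q)\omega\approx q\nu+(1-q)\omega'$, then $\mu\approx\nu$.
\end{corollary}

\begin{example}\label{ex:run}
Return to Example~\ref{ex:main}, and list the states in the order
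$s,t_1,t_2,z$. The following applies to both cases. For the frame $(T_\tau;S)$,
the vector $U_a\one=(1,1,1,0)$ is a splitter. Case~(b) produces the classes
$\{s,t_1,t_2\}$ and $\{z\}$. Now $p_1=(1,1,1,0)$, and
$u=U_ap_1=(\frac12+\epsilon,1,0,0)$ is a splitter.

If $\epsilon=0$, then $u$ is harmonic. Case~(b) gives the classes $\{t_1\}$,
$\{t_2\}$ and $\{z\}$, and leaves $s$ outside. This frame is stable, and
$\pi(\dirac{s})=(\frac12,\frac12,0)$.

If $\epsilon>0$, case~(a) first removes the internal transition from $I$. The
vector $u$ is still a splitter, and gives the same three classes. This time
their coordinates sum to $(0,1,1,1)$. Case~(c), with the splitter $\one$, adds
$\{s\}$ as a fourth class. Hence no two distinct distributions are bisimilar.
\end{example}

\section{Comparison with Other Formulations in the Literature}
\label{sec:comparison}

Published definitions of weak bisimilarity on distributions differ in which
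challenges must be answered. We show that the choice does not matter, by
considering two extremes.

Call a symmetric relation a \emph{Dirac bisimulation} if it satisfies clause~1
of Definition~\ref{def:bis} for the moves $\dirac{s_e}\step{a_e}\mu_e$,
$e\in T$, and clause~2 for the decompositions $\mu=\sum_t\mu(t)\dirac{t}$. Call
a symmetric relation $R$ a \emph{saturated bisimulation} if $\mu\,R\,\nu$ and
$\mu\weak{a}\sum_iq_i\mu_i$ imply $\nu\weak{a}\sum_iq_i\nu_i$ for some $\nu_i$
with $\mu_i\,R\,\nu_i$. The latter is the format used by Deng and
Hennessy~\cite{DengHennessy}.

\begin{proposition}\label{prop:forms}
The largest Dirac bisimulation and the largest saturated bisimulation both
equal $\approx_w$.
\end{proposition}
\begin{proof}
Every saturated bisimulation is a weak bisimulation, and every weak
bisimulation is a Dirac bisimulation. In the weak case, the proofs of
Lemma~\ref{lem:key} and Theorem~\ref{thm:sound} use only that $\approx$ is a
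reflexive Dirac bisimulation. Hence the largest Dirac bisimulation preserves
all formulae of $\LL_w$, and is contained in $\approx_w$ by
Theorem~\ref{thm:char}.

It remains to show that $\approx_w$ is saturated. Let $\mu\approx_w\nu$ and
$\mu\weak{a}\mu'=\sum_iq_i\mu_i$. Apply Lemma~\ref{lem:farkas} in a definable
stable frame. Alternative~2 contradicts Theorem~\ref{thm:sound}. By
alternative~1 and linearity, $\nu\weak{a}\nu'$ with $\pi(\nu')=\pi(\mu')$, so
that $\mu'\approx_w\nu'$. Clause~2 gives $\nu'\Rightarrow\sum_iq_i\nu_i$ with
$\mu_i\approx_w\nu_i$, and thus $\nu\weak{a}\sum_iq_i\nu_i$.
\end{proof}

The original definition in~\cite{EHZ} relates subdistributions of equal mass
and splits off one state at a time. For each state $t$ in the support of one
side, the other side must move internally to a sum of two parts. These must be
related to the mass at $t$ and to the remainder, and the first part must answer
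the transitions of $t$. Normalizing the pairs of such a relation gives a Dirac
bisimulation, by induction on the size of the support. Conversely, the pairs
$(q\mu,q\nu)$ with $\mu\approx_w\nu$ and $0\leq q\leq1$ form such a relation.
On distributions, that definition therefore gives $\approx_w$ as well.

Branching bisimilarity is defined in~\cite{GGV19,GGV23} by the clauses of
Definition~\ref{def:bis} for recursion-free processes, whose automata are
acyclic. There $\Rightarrow$ is the reflexive and transitive closure of
$\step{(\tau)}$. This agrees with our $\Rightarrow$ on acyclic automata: in the
proof of Lemma~\ref{lem:flow} we have $\nu_k\step{(\tau)}\nu_{k+1}$, and every
run stops within $n$ steps. On automata with cycles, $\approx_b$ is the
extension of their relation that uses the standard weak transitions
of~\cite{Segala}.

\section{Decidability and Complexity}\label{sec:complexity}

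In this section, all probabilities in the input are rational numbers written in
binary. The algorithm is as follows.
\begin{enumerate}
\item Start with the frame $(T_\tau;S)$.
\item Compute the coordinates of the current frame, and perform the four tests
of Lemma~\ref{lem:test} in order.
\item If a test produces a splitter, change the frame as in
Lemma~\ref{lem:refine}, discard all computed numbers, and return to step~2.
\item Otherwise, return the frame, its coordinates and the distributions
$\xi_e^j$.
\end{enumerate}

\begin{theorem}\label{thm:poly}
For each of $\approx_w$ and $\approx_b$, one can compute in polynomial time a
rational stochastic $n\times r$ matrix $P$, with $r\leq n$, such that for all
$\mu,\nu\in\dist(S)$,
\[
\mu\approx\nu\quad\mbox{if and only if}\quad\mu P=\nu P.
\]
The computation solves $O(n^2m)$ linear programs of polynomial size.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:refine}, the current frame is always definable, and its rank
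drops in every round but the last. There are thus at most $2n-1$ rounds. The
last frame is stable by the proof of Lemma~\ref{lem:test}, so
$P(s,j)=p_j(s)$ has the required property by Theorem~\ref{thm:char}. The
formulae that witness definability are used only in this argument and are never
computed.

It remains to bound the cost of a round. Its input consists of the automaton, a
subset of $T_\tau$ and at most $n$ subsets of $S$. By Lemma~\ref{lem:stop}(3),
$\Diamond_Ig$ is the unique optimal solution of the linear program
\[
\mbox{minimize }\sum_sh(s)\quad\mbox{subject to}\quad
h\geq g,\quad d_e(h)\leq0\ \ (e\in I).
\]
A round solves linear programs in at most five stages.
\begin{itemize}
\item One stage computes the $r\leq n$ coordinates.
\item One stage solves at most $m$ instances
of~\eqref{eq:lp1}--\eqref{eq:lp3} for Test~3.
\item One stage solves at most $mn$ instances for Test~4. Indeed, the classes
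are disjoint, so each pair of a transition and a state occurs at most once.
\item If an instance is infeasible, its Farkas multipliers, shifted as in
Lemma~\ref{lem:farkas}, give $f$. Two more stages compute $\Diamond_{J'}f$ and
then the splitter $U_af$.
\end{itemize}
Every program has polynomially many variables and constraints. Its coefficients
are computed in polynomial time from the input of the round and the solutions
of earlier stages. As the number of stages is constant, all numbers have
polynomial length. The remaining work consists of polynomially many rational
sums, products and comparisons on these numbers. No number is carried into the
next round, so the same polynomial bounds the cost of every round.
\end{proof}

We recall that strong bisimilarity of two states of a finite labelled
transition system is P-complete~\cite{BGS}. This gives a matching lower bound.

\begin{theorem}\label{thm:complete}
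Given a probabilistic automaton and rational distributions $\mu$ and $\nu$, the
problems of deciding $\mu\approx_w\nu$ and $\mu\approx_b\nu$ are P-complete.
\end{theorem}
\begin{proof}
Membership in P follows from Theorem~\ref{thm:poly}. For hardness, regard a
labelled transition system as an automaton with Dirac targets and no
$\tau$-transitions. Then $\Rightarrow$ is the identity. We claim that
$\dirac{s}\approx\dirac{t}$ exactly when $s$ and $t$ are strongly bisimilar.

The classes of strong bisimilarity, with $I=\emptyset$, form a stable frame.
Lemma~\ref{lem:stable} thus gives one direction. Conversely, let
$\dirac{s}\approx\dirac{t}$ and let $s$ have an $a$-transition to $s'$.
Clause~1 gives $\dirac{t}\step{a}\nu'$ with $\nu'\approx\dirac{s'}$. Clause~2
then gives $\dirac{t'}\approx\dirac{s'}$ for every $t'\in\supp(\nu')$, and each
such $t'$ is an $a$-successor of $t$. So $\approx$ restricts to a strong
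bisimulation on states.
\end{proof}

A Markov automaton also has transitions with exponentially distributed delays.
Its weak bisimilarity is defined in~\cite{EHZ} through a probabilistic
automaton on the same states. In that automaton, the delays of each state
without $\tau$-transitions are merged into one transition labelled by their
total rate, and the delays of the other states are dropped. For rational rates
this translation takes polynomial time. By Theorem~\ref{thm:poly} and
Section~\ref{sec:comparison}, we obtain the following.

\begin{corollary}
Weak bisimilarity of finite Markov automata with rational probabilities and
rates is decidable in polynomial time.
\end{corollary}

Finally, we turn to minimization. Two automata are \emph{bisimilar} if their
initial distributions are bisimilar in their disjoint union. Forming a disjoint
union does not change $\approx$ within a summand, because moves and convex
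decompositions never leave the summand.

\begin{theorem}\label{thm:min}
For each of $\approx_w$ and $\approx_b$, given a probabilistic automaton $\A$,
one can compute in polynomial time a bisimilar automaton with the least
possible number of states.
\end{theorem}
\begin{proof}
Run the algorithm on $\A$. Let $\Q$ have the states $[r]$, the initial
distribution $\pi(\alpha)$, and the transitions $(j,a_e,\xi_e^j)$ for $e\in T$
and $p_j(s_e)>0$.

In the disjoint union of $\A$ and $\Q$, consider the frame with the same set
$I$ and the classes $K_j\cup\{j\}$. Its $j$th coordinate is $p_j$ on $S$ and
$\one_{\{j\}}$ on $[r]$, so it is balanced. It is also stable. For an old
transition $e$ we use the same distributions $\xi_e^j$, which the new state $j$
realizes by its transition $(j,a_e,\xi_e^j)$. For this new transition only the
$j$th coordinate is positive, and we use $\xi_e^j$ again. By
Lemma~\ref{lem:stable}, $\mu\approx\pi(\mu)$ for all $\mu\in\dist(S)$. In
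particular, $\Q$ is bisimilar to $\A$. Moreover, every $\xi\in\dist([r])$ is of
the form $\pi(\mu)$. By transitivity and Theorem~\ref{thm:char}, distinct
distributions on $\Q$ are therefore not bisimilar.

We return the part of $\Q$ reachable from $\supp(\pi(\alpha))$. To prove that
it is minimal, let $\B$ be bisimilar to $\A$, and hence to $\Q$. Take a
definable stable frame of the disjoint union of $\Q$ and $\B$. By
Lemma~\ref{lem:coord}(2), every distribution on a summand is bisimilar to a
distribution on the same summand that is supported on the classes of this
frame. For $\dirac{j}$, that distribution must be $\dirac{j}$ itself. So each
state $j$ of $\Q$ lies in a class $C_j$. These classes are distinct, since
states in one class are bisimilar.

If $j$ is reachable, then $\dirac{j}\approx\nu$ for some distribution $\nu$ on
$\B$. This follows from clauses~1 and~2 by induction along a path to $j$. We
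may take $\nu$ to be supported on the classes, and then it is supported on
$C_j$ by Theorem~\ref{thm:char} and Lemma~\ref{lem:coord}(1). Thus $\B$ has a
state in $C_j$ for every reachable $j$.
\end{proof}

\section{Discussion and Future Work}\label{sec:conclusion}

We have shown that weak and branching bisimilarity on distributions are
determined by at most $n$ linear functions, and that these functions can be
computed in polynomial time. Abstracting from internal probabilistic choices
therefore stays within the complexity class of state-based bisimilarity. The
same computation gives an automaton with the least number of states.

The splitting clause is essential to our argument. It makes the coordinates of
a definable frame invariant, and thereby makes the space of behaviours a
simplex. Our results consequently do not apply to the relations
of~\cite{FSZ,HKK}, which omit that clause. We have also made no attempt to
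optimize the running time, and it would be useful to reuse the linear programs
between rounds. Another direction is to combine the logics of
Section~\ref{sec:logic} with discounting, in the manner of~\cite{FSZ}, and to
determine whether the resulting distances can be computed efficiently.

\end{document}
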